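\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\begin{bmatrix}1&1\end{bmatrix}}

\title[Finite-genus solutions at nearly linear cost]{Computation of finite-genus solutions of the Korteweg--de Vries equation at a cost nearly linear in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real, nonsingular genus-$g$ solution of the Korteweg--de Vries equation can be evaluated from its spectral data, with error at most $\epsilon$, in $O(g\log^6(1/(\delta\epsilon)))$ floating-point operations. Here $\delta$ is the relative length of the shortest spectral band. The point $(x,t)$ affects only the computation of $g$ phases, and does so logarithmically. The method reduces the period relations and a singular integral equation on the gaps to banded linear systems. Its analysis rests on condition number bounds that hold for all spectral data. We also show that the singular integral equation is stable, uniformly in the genus and the phases, exactly when the spectra are uniformly homogeneous in the sense of Carleson.
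\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the real, nonsingular finite-genus solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
q_t+6qq_x+q_{xxx}=0,\qquad (x,t)\in\mathbb R^2 .
\end{equation}
Such a solution is specified by $g$ spectral gaps and one angle for each gap. Bilman, Nabelek and Trogdon \cite{BNT} made it possible to compute these solutions for large $g$. They obtain $g$ phases from a linear system with a period matrix, and then solve a singular integral equation on $2g$ intervals. Both steps involve dense matrices with at least $g^2$ entries, and the accuracy is established by experiment. They leave open the error analysis, the behavior of the period matrix and of the integral equation as $g$ grows, and the reduction of the cost.

Our main result, Theorem~\ref{t:main}, is a method with a proved error bound and a cost nearly linear in $g$. Scale the band edges to span $[0,1]$ and let $\delta$ be the length of the shortest band. Then $q(x,t)$ is obtained with error at most $\epsilon$ in
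\[
O(gL^6)\ \text{operations on numbers with }O(L)\text{ bits},\qquad L=\log\frac1{\delta\epsilon}.
\]
The phases for $|x|,|t|\le T$ are prepared once, within the same bounds with $L+\log T$ in place of $L$. The constants are absolute, and all rounding errors are included. The gaps may have any size and position, and the solution need not be periodic. When the bands are no shorter than a fixed power of $1/g$, the cost is $O(g\log^6(g/\epsilon))$, which is optimal up to the logarithmic factor.

The main obstacle is stability. A fast approximation of an operator is useful only if the inverse is controlled, and the classical solvability arguments give no such control as $g$ grows. For the period matrix $\mathbf A$ and the singular integral operator $\mathcal S$ defined below, we prove
\[
\|\mathbf A\|\,\|\mathbf A^{-1}\|\le 6\delta^{-9/2},\qquad
c\sqrt{\log(1/\eta)}\le\sup_{\text{phases}}\|\mathcal S^{-1}\|\le\min\{(80/\delta)^4,\ \ee^{C/\eta}\}.
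\]
Here $\eta$ is Carleson's homogeneity constant of the spectrum in the variable $z=\pm\sqrt\lambda$. The bounds in $\delta$ give the complexity estimate. The bounds in $\eta$ characterize the families of spectra for which the integral equation stays well conditioned as $g\to\infty$. These include the truncations of any square-integrable periodic potential.

\subsection{Relation to other work}

The classical way to compute finite-genus solutions is to sum a Riemann theta series \cite{DHBHS,FK}, at a cost that in general grows at least exponentially in $g$. The algorithm of \cite{EK} is quasi-linear in the number of digits, but its cost is also at least exponential in $g$. Integration of the Dubrovin equations requires time stepping. The fast periodic transforms of \cite{WP} address the direct spectral problem.

The numerical Riemann--Hilbert approach to finite-genus solutions is due to Trogdon and Deconinck \cite{TD}. From \cite{BNT}, the closest earlier work, we take the formulation on the gaps in the $z$-plane and the product basis of holomorphic differentials. That approach has since been developed for orthogonal polynomials \cite{BT} and soliton gases \cite{BBT}. In \cite[Remark~2.5]{BBT}, the good conditioning of a similar product basis is still an empirical observation. The convergence theory of \cite{OT} takes bounds on inverse operators as hypotheses. We know of no earlier method for general finite-gap data with a proved cost nearly linear in $g$.

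Our Riemann--Hilbert problem has the form of the outer model problem of \cite{DKMVZ}. Inversion formulas for related multi-interval Hilbert transforms appear in \cite{KBT}. Homogeneous sets were introduced in \cite{Carleson} and are a standard setting for inverse spectral theory with infinitely many gaps \cite{SY,VY}. Our stability proof makes the vanishing lemma \cite{Zhou} quantitative by inserting an analytic multiplier, in the spirit of the Widom--Devinatz criterion for Toeplitz operators \cite{BS}.

The numerical tools are known: sinc quadrature \cite{Stenger,TW}, exponential sums for the Cauchy kernel \cite{YR,BM}, and the embedding of the resulting matrices in banded ones \cite{Amb}.

\subsection{Outline of the paper}

Section~\ref{s:ist} derives the phases and the Riemann--Hilbert problem, and estimates the period matrix. Section~\ref{s:sie} treats the singular integral equation. Section~\ref{s:nist} describes the method and proves the main theorem. Section~\ref{s:app} applies the results to several families of spectra.

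Some questions remain. The results are theoretical, and we report no experiments. The exponent $6$ and the constants have not been optimized, so we make no claim about running times at moderate genus. We analyze a new discretization, not the Chebyshev collocation of \cite{BNT}. We take the spectral data as given, and do not estimate the error of truncating an infinite-gap spectrum. Finally, the sharp dependence of $\|\mathcal S^{-1}\|$ on $\eta$ is open.

\begin{remark}[Notational conventions]
Bold capitals are matrices or $1\times2$ row vectors, and $\mathbb I$ is the identity. Bold lowercase letters and $\boldsymbol\Omega$ are column vectors. Unmarked norms are Euclidean norms, $L^2$ norms, or the induced operator norms. Boundary values from above and below the real axis are written $f^\pm$, and $H^p$ is the Hardy space of the upper half-plane. The Hilbert transform
\[
\mathcal Hf(y)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y')}{y-y'}\dd y'
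\]
is unitary and skew-adjoint on $L^2(\mathbb R)$. Functions on subsets of $\mathbb R$ are extended by zero. The letters $c$ and $C$ denote positive absolute constants.
\end{remark}

\section{Inverse scattering for finite-genus solutions}\label{s:ist}

\subsection{The spectral data}

Let the spectrum of $-\partial_x^2-q$ consist of the bands $[\alpha_j,\beta_j]$, $1\le j\le g$, and $[\alpha_{g+1},\infty)$. We assume
\[
0=\alpha_1<\beta_1<\alpha_2<\dots<\beta_g<\alpha_{g+1}=1 .
\]
This is no restriction: a solution whose band edges span $[\lambda_0,\lambda_0+\Lambda]$ has the form
\begin{equation}\label{scale}
\Lambda\, q\big(\Lambda^{1/2}(x+6\lambda_0t),\Lambda^{3/2}t\big)-\lambda_0
\end{equation}
with $q$ normalized. The gaps are $\Gamma_j=(\beta_j,\alpha_{j+1})$, with lengths $\ell_j$ and total length $\ell<1$. Put
\[
\delta=\min\{\tfrac12,\ \beta_1-\alpha_1,\dots,\beta_g-\alpha_g\},\qquad\text{so that } g\le 1/\delta .
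\]
To angles $\vartheta_1,\dots,\vartheta_g$ associate the points $\gamma_j=\alpha_{j+1}-\ell_j\sin^2(\vartheta_j/2)\in\overline{\Gamma_j}$. We use the polynomials
\begin{gather*}
Q(\lambda)=\prod_{j=1}^g(\lambda-\alpha_{j+1}),\qquad
P(\lambda)=\lambda Q(\lambda)\prod_{j=1}^g(\lambda-\beta_j),\qquad
\Pi(\lambda)=\prod_{j=1}^g(\lambda-\gamma_j),\\
Q_k(\lambda)=\frac{Q(\lambda)}{\lambda-\alpha_{k+1}},\qquad
P_j(\lambda)=\frac{P(\lambda)}{(\lambda-\beta_j)(\lambda-\alpha_{j+1})}.
\end{gather*}

We need the following classical description \cite{Dubrovin}, \cite[Chapter~1]{GH}; see \cite{BDGL} for the use of angles. The Dubrovin equations and trace formula
\begin{equation}\label{dub}
\partial_x\vartheta_j=-\frac{2|P_j(\gamma_j)|^{1/2}}{|\Pi'(\gamma_j)|},\qquad
\partial_t\vartheta_j=(4\gamma_j-2q)\,\partial_x\vartheta_j,\qquad
q=\sum_{j=1}^g(2\gamma_j-\beta_j-\alpha_{j+1})
\end{equation}
have a unique global smooth solution for every $\boldsymbol\vartheta(0,0)\in[-\pi,\pi]^g$. The resulting functions $q$ are exactly the real, nonsingular finite-genus solutions of \eqref{KdV} with the given spectrum, and the $\gamma_j$ are their Dirichlet eigenvalues. By the \emph{spectral data} we mean the band edges and $\boldsymbol\vartheta(0,0)$.

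\subsection{The period matrix}

On the gaps let $w=|Q|/(2|P|^{1/2})$, and define the $g\times g$ matrix $\mathbf A$ by
\[
A_{kj}=\int_{\Gamma_j}\frac{w(\lambda)}{\alpha_{k+1}-\lambda}\dd\lambda .
\]
Up to a constant factor and the orientation of the cycles, these are the periods around the gaps of the differentials $Q_kP^{-1/2}\dd\lambda$. This is the basis of \cite{BNT}, with the index of its zeros shifted by one. On $\Gamma_j$,
\begin{equation}\label{w}
w(\lambda)=\sqrt{\frac{\alpha_{j+1}-\lambda}{\lambda-\beta_j}}\;w_j(\lambda),\qquad
w_j(\lambda)=\frac{\ee^{\chi_j(\lambda)/2}}{2\sqrt\lambda},\qquad
\chi_j(\lambda)=\sum_{i\ne j}\int_{\Gamma_i}\frac{\dd s}{s-\lambda}.
\end{equation}
Suppose $\Re\lambda\in\overline{\Gamma_j}$. The gaps to the right contribute between $0$ and $\int_\delta^1\dd s/s$ to $\Re\chi_j$, and those to the left contribute between $-\int_\delta^1\dd s/s$ and $0$. Thus $|\Re\chi_j|\le\log(1/\delta)$, and
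\begin{equation}\label{wbounds}
|w_j(\lambda)|\le\frac1{2\delta},\qquad
\frac{\pi\delta^{1/2}}2\le A_{jj}\le\frac\pi{2\delta},\qquad
\int_{\Gamma_j}w\dd\lambda\le\frac{\pi\ell_j}{4\delta}.
\end{equation}

The usual proof that a matrix of this kind is invertible counts zeros in the gaps; see, e.g., \cite[Lemma~2.4]{BBT}. The next proof is a quantitative form of that argument.

\begin{proposition}\label{p:A}
For every spectrum, $\|\mathbf A\|\le3\delta^{-2}$ and $\|\mathbf A^{-1}\|\le2\delta^{-5/2}$.
\end{proposition}

\begin{proof}
We have $\dist(\alpha_{k+1},\Gamma_j)\ge\delta|k-j|$. By \eqref{wbounds}, the off-diagonal part of $\mathbf A$ has Frobenius norm at most $\frac{\pi}{4\delta^2}\cdot\frac\pi{\sqrt3}$. Adding the diagonal gives the first bound.

For the second, let $\boldsymbol\xi\in\mathbb R^g$, $\mathbf v=\mathbf A^\top\boldsymbol\xi$ and $f(\lambda)=\sum_k\xi_k/(\alpha_{k+1}-\lambda)$, so that $v_j=\int_{\Gamma_j}wf$. The mean value theorem with weight $w(\lambda)/(\alpha_{j+1}-\lambda)$ gives $\lambda_j\in\Gamma_j$ such that
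\[
v_j=A_{jj}\,\tau_jf(\lambda_j),\qquad \tau_j=\alpha_{j+1}-\lambda_j .
\]
Let $W(\lambda)=\prod_j(\lambda-\alpha_{j+1})/(\lambda-\lambda_j)$, and expand
\[
W=1-\sum_j\frac{a_j}{\lambda-\lambda_j},\qquad \frac1W=1+\sum_k\frac{b_k}{\lambda-\alpha_{k+1}} .
\]
Then
\[
\frac{a_j}{\tau_j}=\exp\sum_{i\neq j}\int_{\lambda_i}^{\alpha_{i+1}}\frac{\dd s}{s-\lambda_j},\qquad
\frac{b_k}{\tau_k}=\exp\sum_{i\neq k}\int_{\lambda_i}^{\alpha_{i+1}}\frac{\dd s}{\alpha_{k+1}-s}.
\]
Both lie in $(0,1/\delta]$, by the estimate used for $\chi_j$. Expansion at infinity gives $\sum b_k=\sum\tau_k\le1$. The residues of $fW/(\lambda-\alpha_{k+1})$ sum to zero, so
\[
\xi_k=\sum_j\frac{b_k}{\alpha_{k+1}-\lambda_j}\cdot\frac{a_j}{\tau_j}\cdot\frac{v_j}{A_{jj}} .
\]
The matrix formed by the first factor has diagonal entries at most $1/\delta$, and its other entries have modulus at most $b_k/(\delta|k-j|)$. Its norm is therefore at most $(1+\pi/\sqrt3)/\delta$. Hence
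\[
\|\boldsymbol\xi\|\le\frac2\pi\Big(1+\frac\pi{\sqrt3}\Big)\delta^{-5/2}\|\mathbf v\|\le2\delta^{-5/2}\|\mathbf v\|.\qedhere
\]
\end{proof}

\subsection{The Abel map and the phases}

For $\boldsymbol\vartheta\in[-\pi,\pi]^g$, let $\sigma_j\in\{\pm1\}$ be the sign of $\vartheta_j$ (either sign if $\vartheta_j=0$), and set
\begin{equation}\label{abel}
d_k=\pi\sum_{j=1}^g\sigma_j\int_{\gamma_j}^{\alpha_{j+1}}\frac{w(\lambda)}{\alpha_{k+1}-\lambda}\dd\lambda,\qquad
\boldsymbol\Omega=\mathbf A^{-1}\mathbf d .
\end{equation}
Differentiation gives
\[
\frac{\partial d_k}{\partial\vartheta_j}=\frac{\pi(-1)^{g-j}Q_k(\gamma_j)}{2|P_j(\gamma_j)|^{1/2}},
\]
which is smooth and $2\pi$-periodic in $\vartheta_j$. So $\mathbf d$ extends smoothly to $\mathbb R^g$, and increasing $\vartheta_j$ by $2\pi$ increases $\Omega_j$ by $2\pi$ and fixes the other phases. In particular $\boldsymbol\Omega-\boldsymbol\vartheta$ is continuous and bounded. By Brouwer's theorem, every $\boldsymbol\Omega\in\mathbb R^g$ occurs.

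The sign of $\Pi'(\gamma_j)$ is $(-1)^{g-j}$, and the expansion of $Q_k/\Pi$ at infinity gives
\[
\sum_j\frac{Q_k(\gamma_j)}{\Pi'(\gamma_j)}=1,\qquad
\sum_j\frac{\gamma_jQ_k(\gamma_j)}{\Pi'(\gamma_j)}=\alpha_{k+1}+\sum_j(\gamma_j-\alpha_{j+1}).
\]
Along \eqref{dub} we therefore have $\partial_xd_k=-\pi$ and $\partial_td_k=-\pi(4\alpha_{k+1}-2\ell)$. Consequently
\begin{equation}\label{phases}
\boldsymbol\Omega(x,t)=\mathbf A^{-1}\mathbf d(0,0)-\pi x\,\mathbf A^{-1}(1)_{k=1}^g-\pi t\,\mathbf A^{-1}(4\alpha_{k+1}-2\ell)_{k=1}^g .
\end{equation}

\subsection{The Riemann--Hilbert problem}

For $1\le j\le g$ let
\[
I_j=(\sqrt{\beta_j},\sqrt{\alpha_{j+1}}),\qquad I_{-j}=-I_j,\qquad
\mu_{\pm j}=\pm\sqrt{\gamma_j},\qquad \Omega_{-j}=\pi-\Omega_j .
\]
These $2g$ intervals lie in $[-1,1]$ at mutual distances at least $\delta/2$. Let $E$ be their union, let $B=\mathbb R\setminus E$, and define on $E$ the Hermitian involution
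\[
\mathbf J(y)=\mathbf J_j=\begin{bmatrix}0&\ee^{\ii\Omega_j}\\ \ee^{-\ii\Omega_j}&0\end{bmatrix},\qquad y\in I_j .
\]
The problem below has the form of the one in \cite[Section~3]{BNT}, after multiplication of the unknown by the scalar $\prod_j((z^2-\alpha_{j+1})/(z^2-\beta_j))^{1/4}$. This factor makes the jump skew-Hermitian. We give a direct derivation, which also fixes the phases.

\begin{proposition}\label{p:rhp}
For each $(x,t)$ there is a row vector $\mathbf N=\begin{bmatrix}N_1&N_2\end{bmatrix}$, analytic off $\overline E$ and bounded except for singularities of order at most $1/4$ at the endpoints of $E$, such that
\[
\mathbf N^+=\ii\,\mathbf N^-\mathbf J\quad\text{a.e. on }E .
\]
As $z\to\infty$, $\mathbf N=\one+O(z^{-1})$ and $N_1N_2=1-q(x,t)/(2z^2)+O(z^{-4})$.
\end{proposition}

\begin{proof}
Reducing the angles to $[-\pi,\pi]$ does not change $\mathbf J$, so we may use \eqref{abel}. Let $R(z)=(P(z^2)/z^2)^{1/2}$ be analytic off $\overline E$, with $R\sim z^{2g}$. Then $R$ is even and $R^+$ is odd on $E$. Let $\phi$ be the odd function on $E$ which, on $I_j$ with $j>0$, equals $\Omega_j$ to the left of $\mu_j$ and $\Omega_j-\pi\sigma_j$ to the right. On every $I_j$, with $j$ of either sign, $\ee^{\ii\phi}$ equals $\ee^{\ii\Omega_j}$ to the left of $\mu_j$ and $-\ee^{\ii\Omega_j}$ to the right. Define
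\[
h(z)=-\frac{R(z)}{2\pi}\int_E\frac{\phi(y)}{R^+(y)(y-z)}\dd y,\qquad\text{so that } h^++h^-=-\ii\phi .
\]
The odd moments of $\phi/R^+$ vanish by symmetry. For positive $y\in E$ we have $Q(y^2)/R^+(y)=2\ii yw(y^2)$, so
\[
\int_E\frac{\phi(y)Q_k(y^2)}{R^+(y)}\dd y=-2\ii\,(\mathbf A\boldsymbol\Omega-\mathbf d)_k=0 .
\]
The $Q_k$ span the polynomials of degree less than $g$. Thus all moments of order less than $2g$ vanish, and $h=O(z^{-1})$.

Write $I_j=(l_j,r_j)$ and set, with principal branches,
\[
Y(z)=\prod_{0<|j|\le g}\frac{(z-\mu_j)^{1/2}}{(z-l_j)^{1/4}(z-r_j)^{1/4}},\qquad
\mathbf N=Y\begin{bmatrix}\ee^{h}&\ee^{-h}\end{bmatrix}.
\]
The function $Y$ is analytic off $\overline E$. The ratio $Y^+/Y^-$ equals $\ii$ on $(l_j,\mu_j)$ and $-\ii$ on $(\mu_j,r_j)$. Hence $N_1^+=\ii\ee^{-\ii\Omega_j}N_2^-$ and $N_2^+=\ii\ee^{\ii\Omega_j}N_1^-$, which is the jump condition.

By the local behavior of Cauchy integrals \cite[Chapter~4]{Mus}, $h$ is bounded at the endpoints of $E$. At an interior point $\mu_j$ the function $\phi$ jumps by $\pm\pi$, so $|\Re h|\le\frac12\log(1/|z-\mu_j|)+O(1)$. The zero of $Y$ keeps $\mathbf N$ bounded there. Finally $N_1N_2=\Pi(z^2)/R(z)$, whose expansion follows from the trace formula in \eqref{dub}.
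\end{proof}

\section{A singular integral equation on the gaps}\label{s:sie}

On $L^2(E;\mathbb C^{1\times2})$ define
\[
\mathcal S\mathbf U=\mathbf U\mathbf J+(\mathcal H\mathbf U)|_E,\qquad\text{so that }\|\mathcal S\|\le2 .
\]
The function $\mathbf F(z)=\frac1\pi\int_E\mathbf U(y)(y-z)^{-1}\dd y$ has boundary values $\mathbf F^\pm=\pm\ii\mathbf U-\mathcal H\mathbf U$. Since $\mathbf J^2=\mathbb I$,
\begin{equation}\label{jumpid}
\mathbf F^+-\ii\,\mathbf F^-\mathbf J=-(\mathcal S\mathbf U)(\mathbb I-\ii\mathbf J)\qquad\text{on }E .
\end{equation}
Take $\mathbf U=(\mathbf N^+-\mathbf N^-)/(2\ii)$, which is square integrable. Cauchy's formula gives $\mathbf N=\one+\mathbf F$. Proposition~\ref{p:rhp} and \eqref{jumpid} then give the equation
\begin{equation}\label{sie}
\mathcal S\mathbf U=\one
\end{equation}
and the recovery formula
\begin{equation}\label{recover}
q=2(m_{11}+m_{12}-m_{01}m_{02}),\qquad
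\begin{bmatrix}m_{k1}&m_{k2}\end{bmatrix}=\frac1\pi\int_Ey^k\,\mathbf U(y)\dd y .
\end{equation}

\subsection{Analytic multipliers}

To bound $\mathcal S^{-1}$, it suffices to follow the phases roughly by bounded analytic functions.

\begin{lemma}\label{l:mult}
Suppose $\varphi_1,\varphi_2\in H^\infty$ are bounded by $K$ and, for some $a>0$ and all $j$,
\[
\Re(\ee^{-\ii\Omega_j}\varphi_1)\ge a,\qquad \Re(\ee^{\ii\Omega_j}\varphi_2)\ge a\qquad\text{a.e. on }I_j .
\]
Then $\mathcal S$ is invertible and $\|\mathcal S^{-1}\|\le4K/a$.
\end{lemma}

\begin{proof}
Let $\mathbf G=\ii\mathbf J$ on $E$ and $\mathbf G=\mathbb I$ on $B$, and set
\[
\boldsymbol\Phi=2K\,\mathbb I-\ii\begin{bmatrix}0&\varphi_1\\ \varphi_2&0\end{bmatrix},\qquad\text{so that }\|\boldsymbol\Phi\|\le3K .
\]
On $B$, the Hermitian part of $\mathbf G\boldsymbol\Phi$ is at least $K\ge a$. On $I_j$,
\[
\mathbf G\boldsymbol\Phi=2\ii K\mathbf J_j+\begin{bmatrix}\ee^{\ii\Omega_j}\varphi_2&0\\0&\ee^{-\ii\Omega_j}\varphi_1\end{bmatrix}.
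\]
The first term is skew-Hermitian, so the Hermitian part is again at least $a$.

For arbitrary $\mathbf U$, put $\mathbf V=\mathbf F^+-\mathbf F^-\mathbf G$. It vanishes on $B$. Since $(\mathbb I-\ii\mathbf J)/\sqrt2$ is unitary, \eqref{jumpid} gives $\|\mathbf V\|=\sqrt2\|\mathcal S\mathbf U\|$. The entries of $\mathbf F^+$ and $(\mathbf F^-)^*$ lie in $H^2$, so
\[
0=\Re\int_{\mathbb R}\mathbf F^+\boldsymbol\Phi(\mathbf F^-)^*\dd y\ge a\|\mathbf F^-\|^2-3K\|\mathbf V\|\,\|\mathbf F^-\| .
\]
Thus $\|\mathbf F^-\|\le3K\|\mathbf V\|/a$. From $2\ii\mathbf U=\mathbf F^-(\mathbf G-\mathbb I)+\mathbf V$ we obtain
\[
2\|\mathbf U\|\le(6K/a+\sqrt2)\|\mathcal S\mathbf U\|\le(8K/a)\|\mathcal S\mathbf U\| .
\]
The operator $-\mathcal S^*$ is $\mathcal S$ with $\mathbf J$ replaced by $-\mathbf J$. The multipliers $-\varphi_1,-\varphi_2$ give the same estimate for it, so $\mathcal S$ is onto.
\end{proof}

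\subsection{Bounds on the inverse}

The homogeneity constant of $B$ is
\[
\eta=\inf_{y\in B,\ r>0}\frac{|B\cap(y-r,y+r)|}{r}\in(0,1].
\]

\begin{theorem}\label{t:stab}
For every spectrum and every $\boldsymbol\Omega\in\mathbb R^g$, the operator $\mathcal S$ is invertible, with
\[
\text{\rm(i)}\quad\|\mathcal S^{-1}\|\le(80/\delta)^4,\qquad\qquad
\text{\rm(ii)}\quad\|\mathcal S^{-1}\|\le\ee^{C/\eta}.
\]
Conversely, for every spectrum,
\[
\text{\rm(iii)}\quad\sup_{\boldsymbol\Omega\in\mathbb R^g}\|\mathcal S^{-1}\|\ge c\sqrt{\log(1/\eta)}.
\]
Thus, over any family of spectra, $\|\mathcal S^{-1}\|$ is bounded uniformly in the phases if and only if $\eta$ is bounded away from zero.
\end{theorem}

\begin{proof}
(i) Reduce all $2g$ phases to $[-\pi,\pi]$. Let $\omega$ be the continuous function that equals $\Omega_j$ on $I_j$, vanishes outside $[-2,2]$, and is linear on each remaining interval. Then $|\omega|\le\pi$, and its Lipschitz constant is at most $4\pi/\delta$. For $|y|\le3$,
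\[
|\mathcal H\omega(y)|\le\frac1\pi\int_0^5\frac{|\omega(y-s)-\omega(y+s)|}{s}\dd s
\le\int_0^5\min\Big\{\frac8\delta,\frac2s\Big\}\dd s=2+2\log\frac{20}\delta .
\]
For $|y|>3$ we have $|\mathcal H\omega|\le4$. The $H^2$ function $\ii\omega-\mathcal H\omega$ has bounded boundary values, so it lies in $H^\infty$. Apply Lemma~\ref{l:mult} with
\[
\varphi_1=\exp(\ii\omega-\mathcal H\omega),\qquad\varphi_2=1/\varphi_1,\qquad K=1/a=\ee^2(20/\delta)^2 .
\]
Since $4\ee^4<4^4$, this gives (i).

(ii) For $M>0$ consider the outer function
\[
\Theta(z)=\exp\Big(-M+\frac{M}{\pi\ii}\int_E\frac{\dd s}{s-z}\Big),\qquad
\log|\Theta(z)|=-\frac M\pi\int_B\frac{\Im z}{|s-z|^2}\dd s .
\]
Its modulus lies in $[\ee^{-M},1]$ and equals $1$ on $E$. For $y\in E$ let $r(y)=\dist(y,B)$. The part of $B$ within distance $2r(y)$ of $y$ has measure at least $\eta r(y)$. Hence
\[
|\Theta(y+\ii r(y))|\le\ee^{-M\eta/(5\pi)} .
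\]
For $f\in H^1$, the maximal function $f^*(y)=\sup_{s>0}|f(y+\ii s)|$ satisfies $\|f^*\|_{L^1}\le C_0\|f\|_{L^1}$ with an absolute constant $C_0\geq1$ \cite[Chapter~II]{Garnett}. By Cauchy's theorem, the integral of $\Theta f$ over $I_j$ equals its integral along $y+\ii r(y)$, $y\in I_j$. Therefore
\[
\sum_j\Big|\int_{I_j}\Theta f\dd y\Big|\le\sqrt2\,C_0\,\ee^{-M\eta/(5\pi)}\|f\|_{L^1}=\tfrac12\|f\|_{L^1}
\]
if we choose $M=(5\pi/\eta)\log(2\sqrt2\,C_0)$.

The distance from a function $u\in L^\infty$ to $H^\infty$ is attained, and equals the norm of the functional $f\mapsto\int uf$ on $H^1$ \cite[Chapter~IV]{Garnett}. Take $u=\ee^{\ii\Omega_j}\Theta$ on each $I_j$ and $u=0$ on $B$. We obtain $\psi\in H^\infty$ with $|u-\psi|\le\frac12$ a.e. Then $\varphi_1=\psi/\Theta$ is bounded by $2\ee^M$, and $|\varphi_1-\ee^{\ii\Omega_j}|\le\frac12$ on $I_j$. Construct $\varphi_2$ in the same way from $-\Omega_j$. Lemma~\ref{l:mult} with $a=\frac12$ gives $\|\mathcal S^{-1}\|\le16\ee^M$, and (ii) follows.

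(iii) Since $\|\mathcal S^{-1}\|\ge\frac12$, we may assume $\eta\le\ee^{-4}$. By symmetry there are $y_0\in B$, $y_0\ge0$, and $r>0$ with $|B\cap(y_0-r,y_0+r)|\le2\eta r$. Put $y_1=0$ if $y_0\le r/2$, and $y_1=y_0$ otherwise. Then $y_1\in B$, and $X=(y_1-r/2,y_1+r/2)$ satisfies $|B\cap X|\le2\eta r$.

For $j>0$ choose $\Omega_j=0$ if $I_j$ is to the right of $y_1$, and $\Omega_j=\pi$ otherwise. Either $y_1=0$, in which case all $\Omega_{-j}=\pi$, or $X\subset(0,\infty)$. In both cases
\[
\mathbf J(y)=\sgn(y-y_1)\begin{bmatrix}0&1\\1&0\end{bmatrix}\qquad\text{on }E\cap X .
\]
Translations and dilations commute with $\mathcal H$, so we may now take $X=(-1,1)$ and $|B\cap X|\le4\eta$.

Let $k(y)=|y|^{-1/2}1_{\{|y|<1\}}$. The Hilbert transform of $|y|^{-1/2}$ is $\sgn(y)|y|^{-1/2}$. Hence $\mathcal Hk-\sgn(y)k$ is bounded near $0$, has logarithmic singularities at $\pm1$, and is $O(1/|y|)$ at infinity. It therefore lies in $L^2$. By dilation invariance, the function
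\[
f(y)=k(y)-\eta^{-1/2}k(y/\eta)=|y|^{-1/2}1_{\{\eta\le|y|<1\}}
\]
satisfies $\|\mathcal Hf-\sgn(y)f\|\le C$. Also $\|f\|^2=2\log(1/\eta)$ and $\|1_Bf\|^2\le4$. For $\mathbf U=2^{-1/2}1_Ef\begin{bmatrix}1&-1\end{bmatrix}$ we have $\mathbf U\mathbf J=-\sgn(y)\mathbf U$. Thus $\|\mathcal S\mathbf U\|\le C+2$, while $\|\mathbf U\|^2\ge\log(1/\eta)$.
\end{proof}

\subsection{Preconditioning}

Let $\mathcal D_j$ be the diagonal block of $\mathcal S$ on $I_j$, and let $\mathcal D=\bigoplus\mathcal D_j$. The block $\mathcal D_j$ is the sum of a self-adjoint involution and a skew-adjoint contraction, and these commute. So
\begin{equation}\label{D}
\|\mathcal D\|\le\sqrt2,\qquad\|\mathcal D^{-1}\|\le1 .
\end{equation}
The condition number of $\mathcal D^{-1}\mathcal S$ is thus at most $2\sqrt2\,\ee^{C/\eta}$. In exact arithmetic, conjugate gradients applied to its normal equations reduce the residual by a factor $\epsilon$ in $O(\ee^{C/\eta}\log(2/\epsilon))$ steps, independently of $g$, $x$ and $t$. To treat all spectra, including those with small $\eta$, we use a direct solver instead.

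\section{Numerical inverse scattering}\label{s:nist}

An \emph{operation} is a floating-point arithmetic operation, a comparison, or an evaluation of a square root, exponential, sine or cosine. The spectral data and $(x,t)$ are read to working precision.

\begin{theorem}\label{t:main}
Let $0<\epsilon\le\frac12$ and $T\ge1$, and put $L=\log(1/(\delta\epsilon))$ and $L_T=L+\log T$. There is a deterministic algorithm with the following properties for all spectral data of any genus $g$.
\begin{enumerate}
\item Its setup takes $O(gL_T^6)$ operations on numbers with $O(L_T)$ bits.
\item For each $(x,t)$ with $|x|,|t|\le T$, it then returns $q(x,t)$ with error at most $\epsilon$. This takes $O(g)$ operations on numbers with $O(L_T)$ bits and $O(gL^6)$ operations on numbers with $O(L)$ bits.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

The proof occupies this section. The method has an integer parameter $p\ge\log(1/\delta)$, so that $g\le\ee^p$. We call a quantity \emph{moderate} if its size is at most $\ee^{O(p)}$. We call it \emph{computable at cost $N$} if, for each fixed $a$, it can be found with absolute error $\ee^{-ap}$ in $O(N)$ operations on numbers with $O(p)$ bits. The constants may depend on $a$, which in the end is an absolute constant.

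Apart from one linear solve, treated in Proposition~\ref{p:solve}, rounding errors are controlled as follows. Each formula that we evaluate has a bounded number of layers. A layer consists of sums of moderately many terms, products of two factors, quotients, elementary functions, or the recursions \eqref{sweep}, whose multipliers lie in $[0,1]$. All intermediate values and the reciprocals of all denominators are moderate. So a layer turns small absolute errors $\varrho$ into errors at most $\ee^{O(p)}\varrho^{1/2}$, where the exponent allows for square roots. A word length of $O(p)$ bits therefore makes these errors, including those in the input, smaller than $\ee^{-ap}$. No formula divides by the length of a gap.

\subsection{Quadrature and exponential sums}

Let $s_\nu=\ee^{\nu/p}$. Sums over $\nu$ run over the $4p^2+1$ integers with $|\nu|\le2p^2$.

\begin{lemma}\label{l:quad}
Let $p\ge1$.
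\begin{enumerate}
\item[(a)] For $y\ge\delta/2$,
\[
\Big|\frac1y-\frac1p\sum_\nu s_\nu\ee^{-s_\nu y}\Big|\le20\,\delta^{-3/2}\ee^{-p}.
\]
\item[(b)] If $f$ is analytic in the open disk with diameter $(a,b)$, and $|f(y)|\le M|(y-a)(b-y)|^{-1/2}$ there, then
\[
\Big|\int_a^bf\dd y-\frac{b-a}p\sum_\nu\frac{s_\nu}{(1+s_\nu)^2}\,f\Big(\frac{a+bs_\nu}{1+s_\nu}\Big)\Big|\le5M\ee^{-p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $F$ is analytic for $|\Im\zeta|<1$, with $|F(\zeta)|\le M\ee^{-|\Re\zeta|/2}$. The trapezoidal rule on $\mathbb R$ with step $1/p$ has error at most $8M/(\ee^{2\pi p}-1)$ \cite[Theorem~5.1]{TW}. Its terms with $|\nu|>2p^2$ sum to at most $4M\ee^{-p}$. The truncated rule thus has error at most $5M\ee^{-p}$.

For (a), take $F(\zeta)=\exp(\zeta-y\ee^\zeta)$, whose integral is $1/y$. Since $\cos1>\frac12$, the hypothesis holds with $M=\max\{1,(3/(\ee y))^{3/2}\}\le4\delta^{-3/2}$.

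For (b), substitute $y=(a+b\ee^\zeta)/(1+\ee^\zeta)$. This maps the strip into the disk, and the new integrand is bounded by $M/|2\cosh(\zeta/2)|\le M\ee^{-|\Re\zeta|/2}$.
\end{proof}

\subsection{Reduction to a banded system}

We treat $\mathcal S$ and $\mathbf A$ together. Each is a block operator $\mathcal T$ attached to closed intervals $\Delta_1<\dots<\Delta_n$, where $n\le2g$, at mutual distances at least $\delta/2$. Its off-diagonal blocks have the form
\[
\mathcal T_{jk}u_k=\Big\langle u_k,\frac1{y-\cdot}\Big\rangle,
\]
with the following meaning.
\begin{itemize}
\item For $\mathcal T=\mathcal S$, the $\Delta_j$ are the closures of the intervals of $E$, renumbered from left to right. Here $u_k\in L^2(\Delta_k;\mathbb C^{1\times2})$, $\langle u_k,f\rangle=\frac1\pi\int_{\Delta_k}u_kf$, and $y$ ranges over $\Delta_j$.
\item For $\mathcal T=\mathbf A$, we take $\Delta_j=\overline{\Gamma_j}$. Here $u_k$ is a number, $\langle u_k,f\rangle=u_k\int_{\Delta_k}wf$, and $y=\alpha_{j+1}$.
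\end{itemize}
In both cases let $\mathcal D$ be the block-diagonal part. By \eqref{wbounds} and \eqref{D}, $\|\mathcal D^{-1}\|\le\delta^{-1/2}$. By Proposition~\ref{p:A} and Theorem~\ref{t:stab}, $\|\mathcal T^{-1}\|\le(80/\delta)^4$.

Define $\widetilde{\mathcal T}$ by replacing the kernel $1/(y-y')$ in the off-diagonal blocks with
\[
\frac{\sgn(y-y')}p\sum_\nu s_\nu\ee^{-s_\nu|y-y'|}.
\]
Lemma~\ref{l:quad}(a) and \eqref{wbounds} bound the Hilbert--Schmidt norm of $\mathcal T-\widetilde{\mathcal T}$ by $20\delta^{-3}\ee^{-p}$. From now on assume
\begin{equation}\label{pbig}
\ee^p\ge40\cdot80^4\,\delta^{-7}.
\end{equation}
A Neumann series then gives
\begin{equation}\label{pert}
\|\widetilde{\mathcal T}^{-1}\|\le2(80/\delta)^4,\qquad
\|\widetilde{\mathcal T}^{-1}-\mathcal T^{-1}\|\le C\delta^{-11}\ee^{-p}.
\end{equation}

Let $c_0=\min\Delta_1$ and $c_j=\max\Delta_j$, and put
\[
e^{\mathrm L}_{j\nu}(y)=\ee^{-s_\nu(y-c_{j-1})},\qquad e^{\mathrm R}_{j\nu}(y)=\ee^{-s_\nu(c_j-y)} .
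\]
On the disk with diameter $\Delta_j$, these functions are bounded by $1$ and their derivatives by $\ee^{2p}$. The influence on $\Delta_j$ of the intervals to its left and right is carried by
\[
\xi^{\mathrm L}_{j\nu}=\sum_{k<j}\langle u_k,\ee^{-s_\nu(c_{j-1}-\cdot)}\rangle,\qquad
\xi^{\mathrm R}_{j\nu}=\sum_{k>j}\langle u_k,\ee^{-s_\nu(\cdot-c_j)}\rangle .
\]
These quantities are determined by the recursions
\begin{equation}\label{sweep}
\begin{aligned}
\xi^{\mathrm L}_{1\nu}&=0,&\qquad
\xi^{\mathrm L}_{j+1,\nu}-\ee^{-s_\nu(c_j-c_{j-1})}\xi^{\mathrm L}_{j\nu}&=\langle u_j,e^{\mathrm R}_{j\nu}\rangle\quad(j<n),\\
\xi^{\mathrm R}_{n\nu}&=0,&
\xi^{\mathrm R}_{j-1,\nu}-\ee^{-s_\nu(c_j-c_{j-1})}\xi^{\mathrm R}_{j\nu}&=\langle u_j,e^{\mathrm L}_{j\nu}\rangle\quad(j>1),
\end{aligned}
\end{equation}
and
\begin{equation}\label{local}
(\widetilde{\mathcal T}u)_j=\mathcal D_ju_j+\frac1p\sum_\nu s_\nu\big(\xi^{\mathrm L}_{j\nu}e^{\mathrm L}_{j\nu}(y)-\xi^{\mathrm R}_{j\nu}e^{\mathrm R}_{j\nu}(y)\big).
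\end{equation}
Write \eqref{sweep} as $\mathbf L\boldsymbol\xi=\mathcal Mu$, and \eqref{local} as $\widetilde{\mathcal T}u=\mathcal Du+\mathcal E\boldsymbol\xi$. The norms of $\mathcal M$ and $\mathcal E$ are moderate. The matrix $\mathbb I-\mathbf L$ is a contraction whose $n$th power vanishes, so $\|\mathbf L^{-1}\|\le n$.

Eliminating $u$, we see that $\widetilde{\mathcal T}u=v$ is equivalent to
\begin{equation}\label{banded}
\mathbf Z\boldsymbol\xi=\mathcal M\mathcal D^{-1}v,\qquad u=\mathcal D^{-1}(v-\mathcal E\boldsymbol\xi),\qquad\text{where }\mathbf Z=\mathbf L+\mathcal M\mathcal D^{-1}\mathcal E .
\end{equation}
With the unknowns grouped by $j$, the finite matrix $\mathbf Z$ is block tridiagonal, with $n$ diagonal blocks of size $O(p^2)$. Since $\widetilde{\mathcal T}=\mathcal D+\mathcal E\mathbf L^{-1}\mathcal M$, the Woodbury identity gives
\begin{equation}\label{wood}
\mathbf Z^{-1}=\mathbf L^{-1}-\mathbf L^{-1}\mathcal M\,\widetilde{\mathcal T}^{-1}\mathcal E\,\mathbf L^{-1}.
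\end{equation}
By \eqref{pert}, both $\|\mathbf Z\|$ and $\|\mathbf Z^{-1}\|$ are moderate.

It remains to compute the coefficients in \eqref{banded}. For this we use Lemma~\ref{l:quad} with parameters $p'$ that are sufficiently large constant multiples of $p$.

\subsection{Computing the periods and the Abel map}

\begin{lemma}\label{l:periods}
The numbers $A_{jj}$, $\int_{\Gamma_j}we^{\mathrm L}_{j\nu}$ and $\int_{\Gamma_j}we^{\mathrm R}_{j\nu}$, for all $j$ and $\nu$, and the vector $\mathbf d(0,0)$ are computable at total cost $gp^4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:quad}(a), with parameter $p'$, to the integrals defining $\chi_j$ in \eqref{w}. The error is $O(\delta^{-3/2}\ee^{-p'})$. The resulting sums over $i<j$ and $i>j$ obey the recursions \eqref{sweep}, whose right-hand sides are now elementary integrals of exponentials. After $O(gp^2)$ operations, $w_j$ is therefore computable at any point of $\Gamma_j$ at cost $p^2$.

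Substitute $\lambda=\beta_j+\ell_jy$. Each integral in the statement takes the form
\begin{equation}\label{partial}
\int_a^1\frac{w_j(\lambda)f(\lambda)}{\sqrt{y(1-y)}}\dd y,
\end{equation}
with $a=0$ and with $f$ equal to $1$, $(\alpha_{j+1}-\lambda)e^{\mathrm L}_{j\nu}$ or $(\alpha_{j+1}-\lambda)e^{\mathrm R}_{j\nu}$. The corresponding integrals over $(\gamma_j,\alpha_{j+1})$ have $a=\cos^2(\vartheta_j/2)$. If $1-a\le\ee^{-2p'}$, then \eqref{partial} is $O(\delta^{-1}\ee^{-p'})$ and we drop it. Otherwise Lemma~\ref{l:quad}(b) applies with $M=1/(2\delta)$, by \eqref{wbounds}, and its nodes stay at distance $\ee^{-O(p)}$ from $0$ and $1$. Each gap has $O(p^2)$ integrands and $O(p^2)$ nodes, so the cost per gap is $p^4$.

In \eqref{abel}, the term $j=k$ is of the form \eqref{partial}. In the other terms apply Lemma~\ref{l:quad}(a) with parameter $p'$. Their sums, for all $k$, follow from one more pass of \eqref{sweep}, with right-hand sides of the form \eqref{partial}.
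\end{proof}

\subsection{Inverting the diagonal blocks}

For $\mathcal T=\mathcal S$, map $\Delta_j$ affinely onto $[0,1]$. The projections $(\mathbb I\pm\mathbf J_j)/2$ split $\mathcal D_j$ into the scalar operators $\pm1+\mathcal H$ on $L^2(0,1)$. These are inverted by the classical formula of Carleman \cite{Mus}, which we use in a form without principal values.

\begin{lemma}\label{l:carleman}
Let $\varsigma=\pm1$ and $\rho(y)=((1-y)/y)^{\varsigma/4}$, and let $f$ be entire. The solution in $L^2(0,1)$ of $\varsigma u+\mathcal Hu=f$ is
\[
u=\frac{\varsigma\rho\psi}{\sqrt2},\qquad
\psi(z)=f(z)+\frac\varsigma{\pi\sqrt2}\int_0^1\frac{f(z)-f(y')}{z-y'}\,\frac{\dd y'}{\rho(y')} .
\]
\end{lemma}

\begin{proof}
The function $X(z)=((z-1)/z)^{\varsigma/4}$ has boundary values $\ee^{\pm\ii\varsigma\pi/4}\rho$ on $(0,1)$. By Cauchy's formula,
\[
\frac1{X(z)}=1+\frac\varsigma{\pi\sqrt2}\int_0^1\frac{\dd y'}{\rho(y')(z-y')} .
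\]
So the entire function $\psi$ equals $f/X+O(1/z)$ at infinity. Hence $X\psi-f$ is analytic off $[0,1]$, vanishes at infinity, and has singularities of order at most $1/4$. Its jump is $2\ii u$, so its boundary values are $\pm\ii u-\mathcal Hu$. Their mean gives $-\mathcal Hu=\rho\psi/\sqrt2-f=\varsigma u-f$. The solution is unique because $\mathcal H$ is skew-adjoint.
\end{proof}

\begin{lemma}\label{l:entries}
Let $f$ and $\tilde f$ range over the functions $1$, $y$, $e^{\mathrm L}_{j\nu}$ and $e^{\mathrm R}_{j\nu}$ on $\Delta_j$, transplanted to $[0,1]$. The numbers $\int_0^1\tilde f\,(\pm1+\mathcal H)^{-1}f\dd y$ are computable at total cost $p^6$ for each $j$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:carleman} expresses each number as a single integral plus a double integral. On the disk with diameter $(0,1)$ we have $|f|,|\tilde f|\le1$ and $|\rho^{\pm1}|\le|y(1-y)|^{-1/2}$. Since the disk is convex, the divided differences of $f$ are bounded there by $\ee^{2p}$. Lemma~\ref{l:quad}(b) with parameter $p'$, applied in each variable, thus has error $O(\ee^{2p-p'})$. Distinct nodes are at distance at least $\ee^{-O(p)}$, and at equal nodes we use $f'$.

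There are $O(p^2)$ functions and $O(p^2)$ nodes. Evaluating every $\psi$ at every node takes $O(p^6)$ operations, and so do the outer sums.
\end{proof}

\subsection{Error and cost}

\begin{proposition}\label{p:solve}
Assume \eqref{pbig}. The following are computable at cost $gp^6$:
\begin{enumerate}
\item the vectors $\widetilde{\mathbf A}^{-1}\mathbf v$, for the three right-hand sides $\mathbf v$ in \eqref{phases};
\item given the numbers $\ee^{\ii\Omega_j}$ for any real phases, the moments \eqref{recover} of $\widetilde{\mathcal S}^{-1}\one$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:periods} and~\ref{l:entries}, the matrix and the right-hand side of the linear system in \eqref{banded} are computable at this cost. The desired outputs are affine functions of $\boldsymbol\xi$, and the same lemmas supply their coefficients, which are moderate.

Write the system in real form. It has order $N=O(gp^2)$ and bandwidth $O(p^2)$. Solve it by Householder QR factorization. Each reflection acts on $O(p^2)$ rows and $O(p^2)$ columns, so this takes $O(gp^6)$ operations. With $b$-bit arithmetic, the computed solution exactly solves a system whose columns and right-hand side have relative perturbations $O(N^22^{-b})$ \cite[Theorem~19.5]{Higham}. By \eqref{wood}, these perturbations and the errors in the coefficients are amplified by only a moderate factor. So $b=O(p)$ suffices.
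\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In the setup, apply Proposition~\ref{p:solve}(1) with parameter $p_0=\lceil C_1L_T\rceil$. The three right-hand sides have norm at most $C\delta^{-3}$; for $\mathbf d$, use $|d_k|\le\pi\sum_j|A_{kj}|$, Proposition~\ref{p:A} and $g\le1/\delta$. Given $(x,t)$, form the combination \eqref{phases}. By \eqref{pert}, the result $\widehat{\boldsymbol\Omega}$ satisfies
\[
\max_j|\widehat\Omega_j-\Omega_j(x,t)|\le CT\delta^{-14}\ee^{-p_0}.
\]
Forming $\widehat{\boldsymbol\Omega}$ and the numbers $\ee^{\ii\widehat\Omega_j}$ takes $O(g)$ operations.

Next apply Proposition~\ref{p:solve}(2) to the phases $\widehat{\boldsymbol\Omega}$, with $p=\lceil C_1L\rceil$. Replacing $\boldsymbol\Omega$ by $\widehat{\boldsymbol\Omega}$ changes $\mathcal S$ by at most $\max_j|\widehat\Omega_j-\Omega_j|$ in norm, and Theorem~\ref{t:stab}(i) holds for both sets of phases. Let $\mathbf U$ solve \eqref{sie}, and let $\widetilde{\mathbf U}$ solve the approximate equation with phases $\widehat{\boldsymbol\Omega}$. The resolvent identity and \eqref{pert} give
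\[
\|\mathbf U\|+\|\widetilde{\mathbf U}\|\le C\delta^{-4},\qquad
\|\mathbf U-\widetilde{\mathbf U}\|\le C\big(\delta^{-11}\ee^{-p}+T\delta^{-22}\ee^{-p_0}\big).
\]
The moments in \eqref{recover} are linear functionals of norm at most $1$, and we compute those of $\widetilde{\mathbf U}$ with error $\ee^{-p}$. The value $\widehat q$ obtained from \eqref{recover} therefore satisfies
\[
|\widehat q-q(x,t)|\le C\big(\delta^{-15}\ee^{-p}+T\delta^{-26}\ee^{-p_0}\big).
\]
For a sufficiently large absolute constant $C_1$, both parameters satisfy \eqref{pbig} and this error is at most $\epsilon$. The operation counts and word lengths are those of Proposition~\ref{p:solve}.
\end{proof}

\begin{remark}
Each operation on $b$-bit numbers takes $O(b^2)$ bit operations \cite{Brent}, so the total bit complexity is $O(gL_T^8)$. The factor $g$ cannot be removed. By the trace formula, varying $\vartheta_j(0,0)$ alone moves $q(0,0)$ through an interval of length $2\ell_j$. Any deterministic algorithm must therefore read the angle of every gap longer than $\epsilon$.
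\end{remark}

\section{Applications}\label{s:app}

The following criterion makes homogeneity easy to check.

\begin{lemma}\label{l:ratio}
If each $I_j$ is at most $\kappa$ times as long as each of the two adjacent components of $B$, then $\eta\ge1/(1+\kappa)$.
\end{lemma}

\begin{proof}
Let $y\in B$ and $X=(y-r,y+r)$. If $X$ does not contain the component of $B$ through $y$, then half of $X$ lies in $B$. Otherwise every $I_j$ that meets $X$ is adjacent, on the side facing $y$, to a component of $B$ contained in $X$. Each component is used at most twice, so $2r\le(1+2\kappa)|B\cap X|$.
\end{proof}

In the examples below, constants depend on the family of spectra. By \eqref{scale}, a spectral width $\Lambda$ that grows polynomially changes $\epsilon$ and $T$ only by polynomial factors.

\subsection{Dressing with slowly shrinking gaps}

In \cite[Section~5.1]{BNT}, the spectrum starts at $1/10$, and the $j$th gap starts at $2(j-1)^2+2/5$ and has length $1/j$ or $3/j$. Here $\Lambda=O(g^2)$ and $1/\delta=O(g^2)$. One evaluation of the solution therefore costs $O(g\log^6(2g/\epsilon))$ operations. In the unscaled $z$-plane the gap lengths are bounded above and the band lengths are bounded below. By Lemma~\ref{l:ratio} and Theorem~\ref{t:stab}, $\|\mathcal S^{-1}\|$ is bounded independently of $g$, $x$ and $t$.

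\subsection{Dressing with dense gaps}

Suppose that $g$ gaps are placed in a fixed interval, as in \cite[Section~5.2]{BNT}. If the first band is fixed, and all gaps and all other bounded bands have lengths comparable to $1/g$, then Lemma~\ref{l:ratio} holds with a fixed $\kappa$. The cost is again $O(g\log^6(2g/\epsilon))$, and $\|\mathcal S^{-1}\|$ is uniformly bounded.

Nearly linear cost does not require uniform stability. Take as bounded bands the $g=2^n$ intervals at stage $n$ of the middle-thirds construction on $[0,\frac12]$. Then $\eta\le|B\cap(-1,1)|\to0$, so the supremum of $\|\mathcal S^{-1}\|$ over the phases tends to infinity. However, $\delta=3^{-n}/2$, and Theorem~\ref{t:main} still gives the cost $O(g\log^6(2g/\epsilon))$. If instead the bands are exponentially short in $g$, the theorem gives only a polynomial bound.

\subsection{Truncations of periodic data}

Let $q_0$ be real, periodic and locally square integrable. This includes the smooth and ``box'' data of \cite[Sections~5.3--5.4]{BNT}. Both ends of the $j$th gap equal $(jk_0)^2+O(1)$, where $\pi/k_0$ is the period. Keep the open gaps among the first $n$, so that $g\le n$. The unscaled bands have lengths bounded below, so $1/\delta=O(n^2)$. The corresponding finite-genus solution is evaluated in $O(n\log^6(2n/\epsilon))$ operations, however small some of its gaps may be.

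In the unscaled $z$-plane, the gap lengths tend to $0$ and the band lengths tend to $k_0$. Closing gaps only lengthens the components of $B$, so one value of $\kappa$ serves for all truncations. Hence $\mathcal S$ and $\mathcal D^{-1}\mathcal S$ have condition numbers bounded by a constant that depends only on $q_0$, for all $n$, $x$ and $t$.

\end{document}
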